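\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Fluctuations of radix selection on\\ general sources and Markov sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of bucket operations of Radix Selection is studied as a process indexed by the rank. A Gaussian limit for this process was known essentially only for memoryless sources with geometric weights. For an arbitrary source with finite expected complexity we give a necessary and sufficient condition for a centered Gaussian limit in the bounded Lipschitz norm. Markov sources satisfy the condition, and for them the convergence holds in the dual of every H\"older space. For irreducible Markov sources we also determine the quantiles in $(0,1)$ at which the complexity has a limit law. Apart from an explicit class of chains, there is none under any normalization, unless the quantile is one of the countably many jumps of the mean function. We derive a formula for the variance that is uniform in the rank, an integral test for its growth at almost every quantile, and the Hausdorff dimensions of the exceptional sets. For a uniformly chosen rank we obtain the second order limit law.
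\end{abstract}

\section{Introduction}
Radix Selection finds the datum of a prescribed rank among $n$ strings over the alphabet $\Sigma=\{0,\ldots,b-1\}$, $b\ge2$. It distributes the strings into $b$ buckets by their first symbol, keeps the bucket into which the rank falls, and continues with the next symbol until one string is left. Each assignment of a string to a bucket is a \emph{bucket operation}. We write $Y_n(\ell)$ for the number of these operations when rank $\ell$ is sought. For independent random strings there is a deterministic function $m$, defined below, which describes the first order of the complexity. This paper is about the fluctuations
\begin{equation}\label{defX}
X_n(t):=\frac{Y_n(\lfloor tn\rfloor+1)-m(t)n}{\sqrt n},\qquad 0\le t<1 .
\end{equation}

Mahmoud, Flajolet, Jacquet and R\'egnier \cite{MFJR} proved a central limit theorem for uniform data and a uniform rank. Leckey, Neininger and Sulzbach \cite{LNS14} found Gaussian limits of $X_n$ in the Skorokhod space for uniform data and for the asymmetric Bernoulli model. For other Markov sources they gave first order results and deferred the distributional analysis at quantiles. The closest work to ours is their full paper \cite{LNS19}. For Markov sources it contains a functional limit theorem for a different process, indexed by strings instead of ranks, and the first order behavior at every quantile. For $X_n$ it proves Skorokhod convergence when the source is memoryless with geometric weights $p_r\propto\beta^r$, and shows that for all other positive transition matrices such convergence fails on every interval.

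We determine what holds in its place. First, $X_n$ has a Gaussian limit in a weaker norm for all Markov sources, and we characterize the general sources for which this is so (Theorems \ref{thm:iff} and \ref{thm:holder}). Weakening the norm is unavoidable, since in general even the $L^1$ norm of $X_n$ diverges (Proposition \ref{prop:L1}). Second, for every irreducible Markov source and every $t\in(0,1)$ we decide whether $Y_n(\lfloor tn\rfloor+1)$ has a limit law under some normalization (Theorem \ref{thm:fixed}), and we describe its variance (Theorem \ref{thm:var} and Corollary \ref{cor:var}). Third, we find the limit of $X_n$ at a uniformly chosen quantile (Theorem \ref{thm:unif}). General sources are treated in section \ref{sec:general}. Markov sources are treated in section \ref{sec:markov}, with quantiles in section \ref{sec:qu} and a uniform rank in section \ref{sec:av}.

The papers \cite{LNS14,LNS19} rely on contraction arguments. We use the empirical process and the fundamental intervals of a source, for which see Cl\'ement, Flajolet and Vall\'ee \cite{CFV}. Related fluctuation results for Quickselect are due to Ischebeck and Neininger \cite{IN}. The linearization in section \ref{sec:general} is a version of Hoeffding's projection of $U$-statistics. Reading the local size of a function from its nearby jumps is the method of Jaffard's analysis of L\'evy's function \cite{Jaf}, and the use of renewal theory for strings follows Janson \cite{Jan}.

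\medskip\noindent
{\bf General sources:} A \emph{source} is a probability measure without atoms on the infinite strings over $\Sigma$. Let $\lambda_w$ be the probability of the prefix $w$. By a \emph{word} we always mean a finite, possibly empty word with $\lambda_w>0$. The words of a given length, in lexicographic order, cut $[0,1)$ into the \emph{fundamental intervals} $I_w=[l_w,r_w)$ of lengths $\lambda_w$. Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1)$. The $i$th datum is the string whose prefixes are the words $w$ with $U_i\in I_w$. The data are then independent, have the law of the source, and are ordered as the $U_i$ are. With $N_w:=\#\{i\le n:U_i\in I_w\}$ and the order statistics $U_{(1)}<\cdots<U_{(n)}$ we have
\begin{equation}\label{Yrep}
Y_n(\ell)=\sum_w N_w\ind_{\{N_w\ge2\}}\ind_{I_w}(U_{(\ell)}),\qquad\text{and we set}\qquad m:=\sum_w\lambda_w\ind_{I_w}.
\end{equation}

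\noindent
{\bf Markov sources:} Here $\lambda_w=\mu_{w_1}p_{w_1w_2}\cdots p_{w_{k-1}w_k}$ for an arbitrary initial distribution $(\mu_i)$ and a transition matrix $(p_{ij})$. As in \cite{LNS14}, we assume $\rho:=\max p_{ij}<1$ and allow zero entries. Thus $\lambda_w\le\rho^{|w|-1}$.

\medskip\noindent
{\bf Notation.} Let $F_n(u):=n^{-1}\#\{i\le n:U_i<u\}$ and $B_n(u):=\sqrt n(F_n(u)-u)$. Note that
\begin{equation}\label{inverse}
U_{(\lfloor tn\rfloor+1)}\ge u\iff t\ge F_n(u).
\end{equation}
By $B$ we denote a standard Brownian bridge and by $\delta_x$ a Dirac measure. We abbreviate $f[w]:=f(r_w)-f(l_w)$. The letters $c,C$ stand for positive constants which may change from line to line.

\section{General sources --- selection of quantiles}\label{sec:general}
For $0<\alpha\le1$ and a finite signed measure $\eta$ on $[0,1]$ put $\langle\eta,\varphi\rangle:=\int\varphi\,d\eta$ and
\[
\|\eta\|_{(\alpha)}:=\sup\bigl\{\langle\eta,\varphi\rangle:\ |\varphi|\le1,\ |\varphi(x)-\varphi(y)|\le|x-y|^\alpha\text{ for all }x,y\bigr\}.
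\]
Let $\K_\alpha$ be the completion in this norm. It is a separable Banach space. The case $\alpha=1$ is the bounded Lipschitz norm, and the norm gets stronger as $\alpha$ decreases. Integrable functions are regarded as densities, so that $\|f\|_{(\alpha)}\le\|f\|_{L^1}$. The process $X_n$ has integrable paths exactly when $\int m=\sum_w\lambda_w^2<\infty$, that is, when $\E[Y_2(1)]<\infty$. Its limit will be
\begin{equation}\label{defG}
G:=\sum_wG_w,\qquad G_w:=B[w]\ind_{I_w}+\lambda_w\bigl(B(r_w)\delta_{r_w}-B(l_w)\delta_{l_w}\bigr),
\end{equation}
where the words are summed by increasing length.

\begin{theorem}\label{thm:iff}
Consider Radix Selection on any source with $\int m<\infty$. The process $X_n$ in \eqref{defX} converges in distribution in $\K_1$ to a centered Gaussian limit if and only if
\begin{equation}\label{cond}
\int_0^1m(t)^2\,dt<\infty\qquad\text{and}\qquad \Pi(x):=\#\{w:\lambda_w\ge x\}=o(x^{-3/2})\quad(x\downarrow0).
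\end{equation}
In this case the series \eqref{defG} converges in mean in $\K_1$, and $X_n\dto G$.
\end{theorem}

\begin{theorem}\label{thm:holder}
If $0<\alpha\le1/2$ and $\sum_w\lambda_w^{1+\alpha}<\infty$, then $X_n\dto G$ in $\K_\alpha$. In particular, for every Markov source, $X_n\dto G$ in $\K_\alpha$ for all $0<\alpha\le1$.
\end{theorem}

Formally $G=H-Bm'$, where
\begin{equation}\label{defH}
H:=\sum_wB[w]\ind_{I_w}.
\end{equation}
For the memoryless sources with a Skorokhod limit in \cite{LNS14,LNS19}, the function $m$ is affine and $G$ is the process found there. In general $m'$ is only a distribution.

\medskip\noindent
{\bf The analysis:} Let $\hat\lambda_w:=N_w/n$ and $\hat I_w:=[F_n(l_w),F_n(r_w))$. By \eqref{Yrep} and \eqref{inverse},
\[
X_n=\sum_wX_{n,w},\qquad X_{n,w}:=\sqrt n\bigl(\hat\lambda_w\ind_{\{N_w\ge2\}}\ind_{\hat I_w}-\lambda_w\ind_{I_w}\bigr).
\]
Almost surely only finitely many words have $N_w\ge2$, so the series converges in $L^1[0,1]$. Let $G_{n,w}$ be $G_w$ with $B$ replaced by $B_n$. We drop the index $w$ when a single word is considered.

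\begin{lemma}\label{lem:lin}
For all $n$ and $w$ we have $\E\|X_{n,w}-G_{n,w}\|_{(1)}\le Cn^{-1/2}\lambda_w\min\{1,n\lambda_w\}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be as in the definition of $\|\cdot\|_{(1)}$. Then $|(\varphi B_n)[w]|\le|B_n[w]|+\lambda|B_n(l)|$ and $\langle G_{n,w},\varphi\rangle=B_n[w]\int_I\varphi+\lambda(\varphi B_n)[w]$. We use $\E B_n[w]^2\le\lambda$ and $\E B_n(u)^4\le1$.

Suppose that $n\lambda\le1$. From $N^2\ind_{\{N\ge2\}}\le2N(N-1)$ we get
\begin{equation}\label{small}
\E\|X_{n,w}\|_{L^1}\le3\sqrt n\,\lambda^2 .
\end{equation}
Since $\E|B_n[w]|\le2\sqrt n\,\lambda$, also $\E\|G_{n,w}\|_{(1)}\le5\sqrt n\,\lambda^2$.

Suppose that $n\lambda>1$. Omitting $\ind_{\{N\ge2\}}$ changes $X_{n,w}$ by at most $n^{-3/2}\le n^{-1/2}\lambda$ in $L^1$. After this change its integral against $\varphi$ is
\begin{equation}\label{split}
B_n[w]\int_I\varphi+\hat\lambda D=B_n[w]\int_{\hat I}\varphi+\lambda D,\qquad D:=\sqrt n\Bigl(\int_r^{F_n(r)}\varphi-\int_l^{F_n(l)}\varphi\Bigr).
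\end{equation}
We have $|D-(\varphi B_n)[w]|\le n^{-1/2}(B_n(l)^2+B_n(r)^2)$. Hence \eqref{split} differs from $\langle G_{n,w},\varphi\rangle$ by at most
\[
n^{-1/2}\Bigl(B_n[w]^2+\lambda\,|B_n[w]B_n(l)|+\hat\lambda\bigl(B_n(l)^2+B_n(r)^2\bigr)\Bigr).
\]
This bound does not depend on $\varphi$. Its mean is at most $Cn^{-1/2}\lambda$, by the Cauchy--Schwarz inequality and $\E\hat\lambda^2\le2\lambda^2$.
\end{proof}

Put $\eps_n:=n^{-1/2}\sum_w\lambda_w\min\{1,n\lambda_w\}$. If $\Pi(x)=O(x^{-3/2})$, summation over dyadic ranges of $\lambda_w$ gives
\begin{equation}\label{dyadic}
\sum_{\lambda_w\ge x}\lambda_w=O(x^{-1/2}),\qquad\sum_{\lambda_w<x}\lambda_w^2=O(x^{1/2}),\qquad\eps_n=O(1).
\end{equation}
The same implication holds with $o$ in place of $O$. Conversely, $\eps_n\ge n^{-3/2}\Pi(1/n)$. The expected number of bucket operations of Radix Sorting is $\sum_w\E[N_w\ind_{\{N_w\ge2\}}]=\Theta(n^{3/2}\eps_n)$. So the second condition in \eqref{cond} says that Radix Sorting has expected complexity $o(n^{3/2})$.

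\begin{proof}[Proof of Theorem \ref{thm:iff}]
\emph{Sufficiency.} Let $A$ be a finite set of words, $m_A:=\sum_{w\in A}\lambda_w\ind_{I_w}$ and $\eta:=\sum_{w\in A}G_{n,w}$. Integration by parts gives $\|\eta\|_{(1)}\le|\eta([0,1])|+\int_0^1|\eta([0,t])|\,dt$. Moreover,
\[
\eta([0,t])=2\sum_{w\in A,\ r_w\le t}\lambda_wB_n[w]+\sum_{w\in A,\ t\in I_w}\bigl((t-l_w)B_n[w]-\lambda_wB_n(l_w)\bigr).
\]
The first sum is $\int f\,dB_n$ for a deterministic function $0\le f\le m_A$, so its $L^2(\Prob)$ norm is at most $\|m_A\|_{L^2}$. The second sum has $L^2(\Prob)$ norm at most $2m_A(t)$. Thus $\E\|\eta\|_{(1)}\le6\|m_A\|_{L^2}$.

The same bound holds with $B$ in place of $B_n$. As $m\in L^2$, the series \eqref{defG} converges in mean, and its sum is centered Gaussian. With Lemma \ref{lem:lin} and Fatou's lemma we also obtain
\[
\E\Bigl\|X_n-\sum_{|w|\le k}G_{n,w}\Bigr\|_{(1)}\le C\eps_n+6\Bigl\|\sum_{|w|>k}\lambda_w\ind_{I_w}\Bigr\|_{L^2}.
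\]
The right side tends to $0$ as $n\to\infty$ and then $k\to\infty$. For fixed $k$, the multivariate central limit theorem gives $\sum_{|w|\le k}G_{n,w}\dto\sum_{|w|\le k}G_w$. Hence $X_n\dto G$ by \cite[Theorem 3.2]{Bil}.

\emph{Necessity.} We use only that $\int X_n$ has a centered normal limit, possibly degenerate. We have
\[
\int X_n=n^{-3/2}\Bigl(\mathcal T-n^2\sum_w\lambda_w^2\Bigr),\qquad \mathcal T:=\sum_w\bigl(N_w^2-\ind_{\{N_w=1\}}\bigr).
\]
Take three independent samples of size $n$, with counts $N^1_w,N^2_w,N^3_w$. Evaluate $\mathcal T$ on their unions and form
\[
\Theta:=\mathcal T_{12}+\mathcal T_{13}+\mathcal T_{23}-\mathcal T_1-\mathcal T_2-\mathcal T_3-\mathcal T_{123}.
\]
The centering terms cancel in this combination, so $n^{-3/2}\Theta$ is tight. The squares cancel word by word, and so do the indicators when one of the three counts is zero. What remains is
\[
\Theta=\sum_w\ind_{\{N_w^1,N_w^2,N_w^3\ge1\}}\,\#\{j:N_w^j=1\}.
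\]
Let $M$ be the number of words with $1/(4n)<\lambda_w\le1/(2n)$. For each of them, all three counts equal $1$ with probability at least $8^{-3}$. The number of these words for which this happens is at most $M$ and has mean at least $8^{-3}M$. Therefore $\Prob(\Theta\ge M/1024)\ge1/1024$. Tightness forces $M=O(n^{3/2})$. Summing over powers of two gives $\Pi(x)=O(x^{-3/2})$, so \eqref{dyadic} holds.

Now write
\begin{equation}\label{hoeff}
\int X_n=\frac2{\sqrt n}\sum_{i=1}^n\Bigl(m(U_i)-\int m\Bigr)+R_n,\qquad R_n:=n^{-3/2}\sum_w\bigl((N_w-n\lambda_w)^2-\ind_{\{N_w=1\}}\bigr).
\end{equation}
The contribution of $w$ to $R_n$ is $\langle X_{n,w}-G_{n,w},1\rangle$, so $\E|R_n|\le C\eps_n=O(1)$. Hence the first term in \eqref{hoeff} is tight. For sums of independent, identically distributed variables, tightness on the scale $\sqrt n$ implies finite variance \cite[Section 10.1]{LT}. Thus $m\in L^2$.

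Next, $(R_n)$ is uniformly integrable. Indeed, let $0<\eps<1$. By Lemma \ref{lem:lin} and \eqref{dyadic}, the words with $n\lambda_w<\eps$ contribute at most $C\sqrt\eps$ in $L^1(\Prob)$. For every other word, $(N_w-n\lambda_w)^2-\ind_{\{N_w=1\}}$ has $L^2(\Prob)$ norm at most $C_\eps n\lambda_w$. By \eqref{dyadic}, the total contribution of these words is bounded in $L^2(\Prob)$, uniformly in $n$. The first term in \eqref{hoeff} is bounded in $L^2(\Prob)$ as well. Since the limit is centered, we conclude that $\E\int X_n\to0$. On the other hand, for $n\ge4$,
\[
\E\int X_n=n^{-1/2}\sum_w\lambda_w(1-\lambda_w)\bigl(1-(1-\lambda_w)^{n-2}\bigr)\ge c\,n^{-3/2}\bigl(\Pi(1/n)-\Pi(1/2)\bigr).
\]
This proves $\Pi(x)=o(x^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We claim that $\E\|X_{n,w}\|_{(\alpha)}\le C\lambda_w^{1+\alpha}$ for all $n$ and $w$. For $n\lambda\le1$ this follows from \eqref{small}. For $n\lambda>1$, omitting $\ind_{\{N\ge2\}}$ costs at most $n^{-3/2}\le\lambda^{3/2}$, and we use \eqref{split}. With $u_s:=(1-s)u+sF_n(u)$ for $u\in\{l,r\}$,
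\[
D=\int_0^1\bigl(B_n(r)\varphi(r_s)-B_n(l)\varphi(l_s)\bigr)ds,\qquad 0\le r_s-l_s\le\lambda+\hat\lambda .
\]
So for $\varphi$ as in the definition of $\|\cdot\|_{(\alpha)}$, the expression \eqref{split} is at most
\[
(\lambda+\hat\lambda)|B_n[w]|+\lambda|B_n(l)|(\lambda+\hat\lambda)^\alpha .
\]
As $2\alpha\le1$, the inequalities of Cauchy--Schwarz and Jensen give the claim. Similarly $\E\|G_w\|_{(\alpha)}\le C\lambda_w^{1+\alpha}$.

The formula for $D$ and the bound $|\varphi(u_s)-\varphi(u)|\le|F_n(u)-u|^\alpha$ also show that $\|X_{n,w}-G_{n,w}\|_{(\alpha)}\to0$ in probability for each fixed $w$. We conclude by truncation at $|w|\le k$ as before. For a Markov source, $\sum_{|w|=k}\lambda_w^{1+\alpha}\le\rho^{\alpha(k-1)}$ is summable for every $\alpha>0$, and convergence in $\K_{1/2}$ implies convergence in $\K_\alpha$ for $\alpha>1/2$.
\end{proof}

\section{The Markov source model}\label{sec:markov}
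Throughout this section the source is Markov with an irreducible transition matrix. For $b=2$ irreducibility follows from $\rho<1$.

The series defining $m$ converges uniformly, so $m$ is c\`adl\`ag and can jump only at endpoints of fundamental intervals. We extend it by $m(0)$ to $(-\infty,0)$ and by $m(1-)$ to $[1,\infty)$, and put $\Delta(a):=m(a)-m(a-)$. Let $m_i$ be the function $m$ for the initial distribution $(p_{ij})_{j\in\Sigma}$. If $w$ ends with the symbol $i$, then
\begin{equation}\label{self}
m(l_w+\lambda_wx)=\mathrm{const}+\lambda_wm_i(x),\qquad0\le x<1 .
\end{equation}
The points $p_{i0}+\cdots+p_{ij}$ that lie in $(0,1)$ are the \emph{cut points} of $m_i$. Let $\Delta_i^*$ be the sum of the absolute jumps of $m_i$ at its cut points. We call the chain \emph{linear} if all $\Delta_i^*$ vanish, and \emph{rough} otherwise. For $b=2$ we have $m_1(0)=1+p_{10}/p_{01}$ and $m_0(1-)=1+p_{01}/p_{10}$, and $\Delta_i^*=|p_{i1}m_1(0)-p_{i0}m_0(1-)|$ gives
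\begin{equation}\label{binary}
p_{10}\Delta_0^*=p_{01}\Delta_1^*=(p_{01}+p_{10})\,|p_{00}-p_{10}|.
\end{equation}
So a binary chain is rough exactly when it has memory.

In a rough chain every $m_i$ has a jump, by \eqref{self} and irreducibility. In a linear chain the $m_i$ are affine with a common slope $\gamma$. Indeed, they are continuous by \eqref{self}, so the increments $m_i(1-)-m_i(0)$ form a harmonic function of the chain and have a common value $\gamma$. The increment of $m_i$ over each of its fundamental intervals is then $\gamma$ times the length.

\subsection{Selection of a fixed quantile}\label{sec:qu}
\begin{theorem}\label{thm:fixed}
Let $t\in(0,1)$. There are $\alpha_n\in\R$ and $\beta_n>0$ such that $(Y_n(\lfloor tn\rfloor+1)-\alpha_n)/\beta_n$ converges in distribution to a non-degenerate law if and only if the chain is linear or $\Delta(t)\ne0$.

The sequence $(X_n(t))$ is tight if and only if there is $C<\infty$ with
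\begin{equation}\label{calm}
|\Delta(a)|\le C|a-t|\quad\text{for all }a.
\end{equation}
\end{theorem}

The new point is the non-existence of limit laws. The positive cases also follow from the results of \cite{LNS19}. Our next theorem expresses the variance by the jumps of $m$.

\begin{theorem}\label{thm:var}
Let $P_{n,\ell}(a):=\Prob(\mathrm{Bin}(n,a)\ge\ell)$. Uniformly in $1\le\ell\le n$,
\[
\sqrt{\Var Y_n(\ell)}=n\Bigl(\sum_a\Delta(a)^2P_{n,\ell}(a)\bigl(1-P_{n,\ell}(a)\bigr)\Bigr)^{1/2}+O(\sqrt n).
\]
\end{theorem}

\begin{corollary}\label{cor:var}
Let the chain be rough and $v_n(t):=\Var Y_n(\lfloor tn\rfloor+1)$.
\begin{enumerate}
\item[(i)] Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. For Lebesgue almost every $t$,
\[
\limsup_{n\to\infty}\frac{v_n(t)}{n\,\psi(\log n)^2}=\begin{cases}0,&\text{if }\sum_k1/\psi(k)<\infty,\\ \infty,&\text{otherwise.}\end{cases}
\]
Moreover, $(X_n(t))$ is tight only for $t$ in a null set.
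\item[(ii)] For each $\vartheta\in[1,2]$, the set of $t\in(0,1)$ with $\limsup_n\log v_n(t)/\log n=\vartheta$ has Hausdorff dimension $2-\vartheta$.
\item[(iii)] As $n\to\infty$, we have $\frac1n\sum_{\ell=1}^n\Var Y_n(\ell)\sim n^{3/2}\sum_a\Delta(a)^2\sqrt{a(1-a)/\pi}$.
\end{enumerate}
\end{corollary}

Finally, Theorem \ref{thm:holder} does not extend to bounded test functions, which is the case $\alpha=0$.

\begin{proposition}\label{prop:L1}
For a rough chain, $\|X_n\|_{L^1}\to\infty$ in probability.
\end{proposition}

\noindent
{\bf The analysis:} We first describe the local behavior of $m$. Let $q$ be the smallest positive number among the $\mu_i$ and $p_{ij}$.

\begin{lemma}\label{lem:geo}
There are constants $c,C$, depending only on the source, such that the following hold.
\begin{enumerate}
\item[(a)] For $0<\eps<1$, the line can be partitioned into intervals with lengths in $(q\eps,\eps]$, on each of which $m$ oscillates by at most $C\eps$.
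\item[(b)] For $s<u$ there is an \emph{exceptional point} $a\in(s,u]$ such that $m-\Delta(a)\ind_{[a,\infty)}$ oscillates by at most $C(u-s)$ on $[s,u]$.
\item[(c)] Any two points with $|\Delta|\ge\eps$ are at distance at least $c\eps$.
\item[(d)] If the chain is rough, the middle third of every interval $J\subset[0,1]$ contains a point with $|\Delta|\ge c|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The oscillation of $m$ on $I_w$ is at most $\lambda_w/(1-\rho)$. For (a), partition $[0,1)$ into the maximal fundamental intervals of length at most $\eps$. On either side of $[0,1)$ the function is constant.

For (b) we may assume $0\le s<u<1$. Let $w$ be the longest word with $[s,u]\subset I_w$. If $[s,u]$ contains a child of $I_w$, then $\lambda_w\le(u-s)/q$ and any $a$ will do. Otherwise $s$ and $u$ lie in adjacent children, and we let $a$ be their common endpoint. If $u>a$, the smallest fundamental interval containing $[a,u]$ starts at $a$, and its first child lies in $[a,u]$. So its length is at most $(u-a)/q$. Likewise $[s,a)$ lies in a fundamental interval of length at most $(a-s)/q$. This proves (b).

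For (c), let $a<a'$ be the two points and apply (b) to $[2a-a',a']$. At least one of them is not exceptional. For (d), the middle third of $J$ contains some $I_w$ with $\lambda_w\ge q|J|/9$, by the construction in (a). Now use \eqref{self} and the fact that every $m_i$ has a jump.
\end{proof}

Put $D_{n,w}:=n^{-1/2}(N_w\ind_{\{N_w\ge2\}}-n\lambda_w)$ and $H_n:=\sum_wD_{n,w}\ind_{I_w}$. Then
\begin{equation}\label{decomp}
Y_n(\ell)=n\,m(U_{(\ell)})+\sqrt n\,H_n(U_{(\ell)}).
\end{equation}
Up to parametrization, $H_n$ is the string-indexed process of \cite[Theorem 1.2]{LNS19}, and $H$ in \eqref{defH} is its limit. We derive directly the estimate that we need. We have $\E D_{n,w}^4\le C\lambda_w^2$. For $n\lambda_w\ge1$ this follows from the fourth central moment of the binomial law. For $n\lambda_w<1$ it follows from $\E[N_w^4\ind_{\{N_w\ge2\}}]\le\sum_{j\ge2}j^4(n\lambda_w)^j/j!$. Hence $\E\max_{|w|=j}D_{n,w}^4\le C\rho^j$, and
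\begin{equation}\label{tail}
\Bigl\|\sum_{j\ge k}\max_{|w|=j}|D_{n,w}|\Bigr\|_{L^4(\Prob)}\le C\rho^{k/4},\qquad k\ge0 .
\end{equation}
In particular $\sup|H_n|$ is bounded in $L^4(\Prob)$. The same estimate holds for $B[w]$ in place of $D_{n,w}$, so $H$ has c\`adl\`ag paths.

Fix $t\in(0,1)$. Let $V:=-B(t)$, which has variance $\sigma^2:=t(1-t)$. Let $H^*:=H(t)$ if $V\ge0$ and $H^*:=H(t-)$ if $V<0$. Define
\[
L_h(t):=\frac{m(t+hV)-m(t)}h+H^*\quad(h>0),\qquad h_n:=n^{-1/2}.
\]

\begin{lemma}\label{lem:approx}
There is a coupling under which $X_n(t)-L_{h_n}(t)\to0$ in probability. Given $V$, the variable $H^*$ is normal with mean $\kappa_{\sgn V}V$ and variance $\tau_{\sgn V}^2$, for constants $\kappa_\pm\in\R$ and $\tau_\pm>0$ depending on $t$.
\end{lemma}

\begin{proof}
Let $U:=U_{(\lfloor tn\rfloor+1)}$ and $V_n:=\sqrt n(U-t)$. By Bahadur's representation \cite{Bah}, $V_n+B_n(t)\to0$ in probability. Truncate $H_n$ at words of length $k$. With probability tending to $1$, the value of this step function at $U$ is its value at $t$ if $V_n\ge0$, and its left limit at $t$ if $V_n<0$. The multivariate central limit theorem, $\Prob(V=0)=0$ and \eqref{tail} yield $(V_n,H_n(U))\dto(V,H^*)$. By Skorokhod's representation theorem we may assume almost sure convergence.

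By \eqref{decomp}, $X_n(t)=(m(t+h_nV_n)-m(t))/h_n+H_n(U)$. Apply Lemma \ref{lem:geo}(a) with $\eps h_n$ in place of $\eps$. After rescaling by $h_n$, the boundaries of the cells are at least $q\eps$ apart, and $V$ is normal. So $t+h_nV_n$ and $t+h_nV$ lie in the same cell with probability tending to $1$. On this event the two values of $m$ differ by at most $C\eps h_n$. The first claim follows.

For the second claim, write $H(t)=\int j\,dB$ with $j:=\sum_{w:\,t\in I_w}\ind_{I_w}$. For each $\kappa$, the variance of $H(t)-\kappa V$ equals that of $(j+\kappa\ind_{[0,t)})(U_1)$. It is positive because $j$ is essentially unbounded. The same applies to $H(t-)$, using the words with $l_w<t\le r_w$. Gaussian regression on $V$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We use Lemma \ref{lem:approx} throughout and let constants depend on $t$. If $\Delta(t)\ne0$, then $X_n(t)/\sqrt n\dto-\Delta(t)\ind_{\{V<0\}}$. If the chain is linear and $\Delta(t)=0$, then $m$ is affine near $t$ and $X_n(t)\dto\gamma V+H^*$. Both assertions of the theorem hold in these cases. From now on the chain is rough and $\Delta(t)=0$.

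\emph{Case 1: \eqref{calm} fails.} There are $a_k\to t$ with $|\Delta(a_k)|/d_k\to\infty$, where $d_k:=|a_k-t|>0$. We may assume that the $\Delta(a_k)$ have one sign and that the $a_k$ lie on one side of $t$, say $a_k>t$. Fix $x>0$ and let $n=n_k:=\lceil(x/d_k)^2\rceil$. For each fixed $A>1$ and all large $k$, the exceptional point of $[t-Ad_k,t+Ad_k]$ must be $a_k$. Hence
\[
L_{h_n}(t)-h_n^{-1}\Delta(a_k)\ind_{\{V\ge d_k/h_n\}}
\]
is tight, while $|\Delta(a_k)|/h_n\to\infty$. Thus $h_nX_n(t)/\Delta(a_k)\dto\ind_{\{V\ge x\}}$, and $(X_n(t))$ is not tight. Different $x>0$ give Bernoulli laws with different parameters in $(0,1/2)$, which are not affine images of one another. The convergence of types theorem \cite[VIII.2]{Fel} excludes a non-degenerate limit law along the full sequence.

\emph{Case 2: \eqref{calm} holds.} Put $f(y):=m(t+y)-m(t)+\kappa_{\sgn y}\,y$. By Lemma \ref{lem:geo}(b), $|f(y)|\le C|y|$ on $\R$. Given $V$, the variable $L_h=L_h(t)$ is normal with mean $f(hV)/h$ and variance $\tau^2_{\sgn V}$. So the $L_h$ have uniformly Gaussian tails and uniformly bounded densities. In particular $(X_n(t))$ is tight and its limit points are non-degenerate. We exclude a limit law by comparing large exponential moments.

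\emph{Step 1: exponential moments.} For $\omega\in\{-1,1\}$ and $\eta>0$ let
\[
\Phi_\omega(\eta,x):=\frac{\omega f(\eta x)}\eta+\frac{\tau_{\sgn x}^2}2-\frac{x^2}{2\sigma^2},\qquad K_\omega(\eta):=\sup_{x\ne0}\Phi_\omega(\eta,x).
\]
With $\tau:=\max\{\tau_+,\tau_-\}$ we have $\tau^2/2\le K_\omega\le C$, and $\Phi_\omega\le-x^2/(4\sigma^2)$ for $|x|\ge C$. Comparing the arguments $(\eta,x)$ and $(\xi\eta,x/\xi)$ shows that $K_\omega$ is a Lipschitz function of $\log\eta$. For $\theta>0$, the substitution $V=\theta x$ gives
\[
\E e^{\omega\theta L_h}=\frac\theta{\sigma\sqrt{2\pi}}\int_\R\exp\bigl(\theta^2\Phi_\omega(h\theta,x)\bigr)dx .
\]
For $\theta\ge1$ this is at most $C\theta\exp(\theta^2K_\omega(h\theta))$. For a lower bound, let $\eta\le1$ and $0<\eps<1$, and choose $x$ with $\Phi_\omega(\eta,x)\ge K_\omega(\eta)-\eps$. Then $\Phi_\omega(\eta,\cdot)\ge K_\omega(\eta)-C\eps$ on an interval of length at least $q\eps$. If $|x|>\eps$, take the rescaled cell containing $x$ from Lemma \ref{lem:geo}(a), applied with $\eps\eta$. Otherwise take the interval between $0$ and $\eps\sgn x$. Consequently
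\begin{equation}\label{laplace}
\operatorname{err}(\theta):=\max_\omega\sup_{0<h\le1/\theta}\bigl|\theta^{-2}\log\E e^{\omega\theta L_h}-K_\omega(h\theta)\bigr|\longrightarrow0\qquad(\theta\to\infty).
\end{equation}

\emph{Step 2: a consequence of a limit law.} Suppose that $(X_n(t)-\alpha_n)/\beta_n\dto L$ for some normalizing constants and a non-degenerate $L$. We claim that there are $\eta_k\downarrow0$ and constants $K_\omega^*$ with
\begin{equation}\label{flat}
K_\omega(\xi\eta_k)\longrightarrow K_\omega^*\quad\text{locally uniformly in }\xi\in(0,\infty),\qquad\omega=\pm1 .
\end{equation}
By convergence of types, every subsequence has a further subsequence along which $(\alpha_n,\beta_n)\to(\alpha,\beta)\in\R\times(0,\infty)$. Along it $L_{h_n}\dto\alpha+\beta L$, with convergence of all exponential moments. Put $\phi_\omega(\theta):=\theta^{-2}\log\E e^{\omega\theta L}$. By \eqref{laplace}, along such a subsequence,
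\begin{equation}\label{compare}
\limsup_n\bigl|K_\omega(h_n\theta)-\beta^2\phi_\omega(\beta\theta)\bigr|\le\operatorname{err}(\theta)+|\alpha|/\theta,\qquad\theta>0 .
\end{equation}
In particular $0<\limsup_{\theta\to\infty}\phi_\omega(\theta)<\infty$.

Fix one such subsequence $\mathcal N$, with limit $(\alpha,\beta)$, and let $\xi>0$. Along a further subsequence, $n':=\lceil n/\xi^2\rceil$ satisfies $(\alpha_{n'},\beta_{n'})\to(\alpha',\beta')$ with $\beta'>0$. Since $h_{n'}/h_n\to\xi$, two applications of \eqref{compare} give
\[
\beta'^2\phi_\omega(\beta'\theta)-\beta^2\phi_\omega(\beta\xi\theta)\longrightarrow0\qquad(\theta\to\infty).
\]
Comparing upper limits shows that $\beta'=\beta$. Hence $\phi_\omega(\xi\theta)-\phi_\omega(\theta)\to0$ for every $\xi>0$.

Choose $\theta_k\to\infty$ such that $\beta^2\phi_\omega(\beta\theta_k)$ has a limit $K_\omega^*$ for both $\omega$. Then choose $n_k\in\mathcal N$ so large that $\eta_k:=h_{n_k}\theta_k\downarrow0$ and that the bound in \eqref{compare} holds at $n_k$, up to an error $1/k$, for $\theta=\xi\theta_k$ with $\xi$ among the first $k$ positive rationals. This gives the convergence in \eqref{flat} for rational $\xi$. The Lipschitz property of $K_\omega$ makes it locally uniform.

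\emph{Step 3: \eqref{flat} is impossible.} Let $f_k(y):=f(\eta_ky)/\eta_k$ and fix a small $\eps>0$. By Lemma \ref{lem:geo}(d), for large $k$ there is $y$ with $0<|y|<\eps$, $\tau_{\sgn y}=\tau$ and $|f_k(y)|\ge c\eps$. Thus
\[
\max_\omega K_\omega^*\ge\frac{\tau^2}2+c\eps-\frac{\eps^2}{2\sigma^2}>\frac{\tau^2}2 .
\]
Replacing $f$ by $-f$ if necessary, assume $K_1^*>\tau^2/2$. For each sign $s=\pm$ define $\gamma_s>0$ and a function on $(0,\infty)$ by
\[
\sigma^2\gamma_s^2=2K_1^*-\tau_s^2,\qquad g_{k,s}(z):=f_k(s\sigma^2\gamma_sz)-\sigma^2\gamma_s^2z .
\]
Substitute $x=s\sigma^2\gamma_sz/\xi$ in the definition of $K_1$ and complete the square. Then \eqref{flat} reads
\begin{equation}\label{square}
K_1(\xi\eta_k)-K_1^*=\max_{s=\pm}\ \sup_{z>0}\Bigl(\frac{g_{k,s}(z)}\xi-\frac{\sigma^2\gamma_s^2(z-\xi)^2}{2\xi^2}\Bigr)\longrightarrow0,
\end{equation}
locally uniformly in $\xi$. Taking $z=\xi$ shows that $g_{k,s}\le o(1)$ locally uniformly on $(0,\infty)$. Since $|g_{k,s}(z)|\le Cz$, near-maximizers in \eqref{square} stay in a fixed compact subset of $(0,\infty)$ for $\xi\in[1,2]$. Hence for every sequence $\xi_k\in[1,2]$ there are signs $s_k$ and points $z_k$ with
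\begin{equation}\label{contact}
z_k-\xi_k\to0\qquad\text{and}\qquad g_{k,s_k}(z_k)\to0 .
\end{equation}

On the other hand, $g_{k,s}$ is a rescaled copy of $\pm m$ plus an affine function whose slope does not depend on $k$. So for large $k$, parts (b) and (d) of Lemma \ref{lem:geo} apply to it on $[1,2]$, with constants independent of $k$. Let $J\subset[1,2]$ be an interval. By (d), $g_{k,s}$ has a jump of size at least $c_1|J|$ in the middle third of $J$. By (b), on a neighborhood of radius $c_2|J|$ with $c_2$ small, it oscillates by at most $c_1|J|/2$ once this jump is removed. The lower side of the jump therefore contains an interval $J'\subset J$ with
\[
|J'|=c_3|J|\qquad\text{and}\qquad\sup_{J'}g_{k,s}\le\sup_Jg_{k,s}-c_3|J|,
\]
where $c_3\in(0,1)$ does not depend on $k,s,J$. Apply this to $[1,2]$ with $s=+$, and then to the resulting interval with $s=-$. We obtain an interval of length $c_3^2$ on which both $g_{k,+}$ and $g_{k,-}$ are at most $-c_3^2+o(1)$. Its midpoint $\xi_k$ contradicts \eqref{contact}.
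\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $U:=U_{(\ell)}$. By \eqref{decomp} and \eqref{tail}, the standard deviations of $Y_n(\ell)$ and $n\,m(U)$ differ by $O(\sqrt n)$. Let $s<u$. By Lemma \ref{lem:geo}(c), the $j$th largest absolute jump in $(s,u]$ is at most $C(u-s)/(j-1)$ for $j\ge2$. Together with Lemma \ref{lem:geo}(b) this gives
\begin{equation}\label{incr}
|m(u)-m(s)|=\max_{s<a\le u}|\Delta(a)|+O(u-s)=\Bigl(\sum_{s<a\le u}\Delta(a)^2\Bigr)^{1/2}+O(u-s).
\end{equation}
Apply this to $U$ and an independent copy $U'$, and take $L^2(\Prob)$ norms. We have $\E(m(U)-m(U'))^2=2\Var m(U)$ and $\E(U-U')^2\le2/n$. A point $a$ lies between $U$ and $U'$ with probability $2P_{n,\ell}(a)(1-P_{n,\ell}(a))$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
Put $M_t(h):=\max_{|a-t|\le h}|\Delta(a)|$. For $t\in(0,1)$ there is $c_t>0$ such that, for large $n$,
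\begin{equation}\label{sandwich}
c_t\frac{M_t(h_n)}{h_n}-C\le\sqrt{\frac{v_n(t)}n}\le C+C\sup_{h\ge h_n}\frac{M_t(h)}h .
\end{equation}
The lower bound follows from Theorem \ref{thm:var}, since for $\ell=\lfloor tn\rfloor+1$ and $|a-t|\le h_n$ the numbers $P_{n,\ell}(a)$ stay away from $0$ and $1$. For the upper bound let $U:=U_{(\ell)}$. By \eqref{incr}, $|m(U)-m(t)|\le M_t(\max\{|U-t|,h_n\})+C|U-t|$. Now use $\E(U-t)^2\le C/n$, \eqref{decomp} and \eqref{tail}. Also, by Lemma \ref{lem:geo}(c) and the boundedness of $\Delta$,
\begin{equation}\label{cover}
\{t:M_t(h)>\eps\}\text{ is covered by at most }C/\eps\text{ intervals of length }2h .
\end{equation}
For each word $w$, fix a point $a_w$ in the middle third of $I_w$ with $|\Delta(a_w)|\ge c\lambda_w$.

(i) If $\sum1/\psi(k)<\infty$, then \eqref{cover} and the Borel--Cantelli lemma give $e^kM_t(e^{-k})=o(\psi(k))$ for almost every $t$. As $\psi\uparrow\infty$, the right side of \eqref{sandwich} is then $o(\psi(\log n))$.

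Suppose that the series diverges. Let $A:=3\log(1/q)$ and $0<\eps<1/3$. For $k\ge1$ put $e_k:=\eps/\psi(Ak)$ if $\psi(Ak)\le k^2$, and $e_k:=0$ otherwise. Then $\sum e_k=\infty$. Let $E_k$ be the union of the intervals $(a_w-e_k\lambda_w,a_w+e_k\lambda_w)$ over $|w|=k$. It occupies the fraction $2e_k$ of each $I_w$ with $|w|=k$. For $j>k$, the fundamental intervals of level $j$ inside such an $I_w$ have length at most $\rho^{j-k}\lambda_w$. Hence
\[
|E_k|=2e_k,\qquad|E_k\cap E_j|\le(2e_k+2\rho^{j-k})\,2e_j .
\]
So under Lebesgue measure the variance of $\sum_{k\le N}\ind_{E_k}$ is at most a constant times its mean. By Chebyshev's inequality, almost every $t$ lies in infinitely many $E_k$.

For $t\in E_k\cap I_w$ with $|w|=k$, take $n:=\lfloor(e_k\lambda_w)^{-2}\rfloor$. Since $\lambda_w\ge q^k$ and $e_k\ge\eps/k^2$, we have $\log n\le Ak$ for large $k$. Therefore $M_t(h_n)/h_n\ge c/e_k\ge c\,\psi(\log n)/\eps$. Letting $\eps\downarrow0$ along a sequence, \eqref{sandwich} shows that the upper limit is infinite almost everywhere. The case $\psi\equiv1$ shows that \eqref{calm} fails for almost every $t$, which is the statement on tightness.

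(ii) By (i), the set for $\vartheta=1$ has full measure. Let $\chi(t):=\liminf_{h\downarrow0}\log M_t(h)/\log h$, which lies in $[0,1]$ by Lemma \ref{lem:geo}(d). By \eqref{sandwich}, the upper limit of $\log v_n(t)/\log n$ equals $2-\chi(t)$ if $\chi(t)<1$, and is at most $1$ otherwise. So we have to show that $\{\chi=s\}$ has dimension $s$ for $0\le s<1$. If $\chi(t)<s'$, then $M_t(2^{-k})>2^{-(k+1)s'}$ for infinitely many $k$. Hence \eqref{cover} gives $\dim\{\chi\le s\}\le s$. For $s>0$ it follows that $\{\chi<s\}$ has $s$-dimensional Hausdorff measure zero.

For the lower bound we use the mass transference principle of Beresnevich and Velani \cite[Theorem 2]{BV} in the following form. Let $0<s<1$, and suppose that intervals with radii $r_i\to0$ cover almost every point of $(0,1)$ infinitely often. Then the points of $(0,1)$ covered infinitely often by the concentric intervals with radii $r_i^{1/s}$ form a set of infinite $s$-dimensional Hausdorff measure. We apply this to the intervals with centers $a_w$ and radii $\lambda_w$, which contain $I_w$. Each point $t$ of the resulting set has $M_t(\lambda_w^{1/s})\ge c\lambda_w$ for infinitely many $w$, so $\chi(t)\le s$. Thus $\{\chi=s\}$ has infinite $s$-dimensional measure.

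(iii) For independent $\mathrm{Bin}(n,a)$ variables $N,N'$ we have $\sum_\ell P_{n,\ell}(a)(1-P_{n,\ell}(a))=\E(N-N')^+$. This is at most $\sqrt n$ and is asymptotic to $\sqrt{na(1-a)/\pi}$. By \eqref{incr}, $\sum_a\Delta(a)^2<\infty$. The claim follows from Theorem \ref{thm:var}, Minkowski's inequality in $\ell$ and dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
If $t$ lies strictly between $a$ and $F_n(a)$, then by \eqref{inverse} the points $t$ and $U_{(\lfloor tn\rfloor+1)}$ lie on different sides of $a$. Both tend to $a$, uniformly in such $t$. So by \eqref{decomp}, for each finite set $A$ of jump points, with probability tending to $1$,
\[
\|X_n\|_{L^1}\ge\frac12\sum_{a\in A}|B_n(a)\Delta(a)|-\sup|H_n| .
\]
In view of \eqref{tail}, it suffices to show that $\sum_a|B(a)\Delta(a)|=\infty$ almost surely. As $B$ is continuous and not identically zero, this follows if $\sum_{a\in J}|\Delta(a)|=\infty$ for every interval $J\subset[0,1]$. Remove any finite set of points from $J$ and apply Lemma \ref{lem:geo}(d) to the remaining subintervals. The remaining jumps still add up to at least $c|J|$, so the series diverges.
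\end{proof}

\subsection{Selection of a uniformly chosen rank}\label{sec:av}
Let $T$ be uniform on $[0,1)$ and independent of the data. Then $W_n:=Y_n(\lfloor Tn\rfloor+1)$ is the complexity for a uniform rank. Its first order limit $W_n/n\dto m(T)$ was found in \cite{LNS14,LNS19}. We identify the next term.

Let $(\nu_i)$ be the stationary distribution and $\mathcal E:=-\sum_{i,j}\nu_ip_{ij}\log p_{ij}$ the entropy rate. The chain is \emph{lattice} if there are $d>0$ and real numbers $\zeta_i$ with $-\log p_{ij}\in\zeta_j-\zeta_i+d\Z$ whenever $p_{ij}>0$. We then take $d$ maximal and put $\zeta(t):=\zeta_j+\log\mu_j$ for $t\in I_j$, $j\in\Sigma$. For a bounded measurable function $g$, $s\in\R$ and $\eta=e^{-s}$ let
\[
z_i(s):=\int_{C_i(\eta)}g\Bigl(\frac{m_i(x+\eta)-m_i(x)}\eta\Bigr)dx,
\]
where $C_i(\eta)$ is the set of $x\in[0,1-\eta)$ such that $(x,x+\eta]$ contains a cut point of $m_i$. We define the law of a \emph{random slope} $Q$ in the non-lattice case, and laws of $Q_s$, $s\in\R$, in the lattice case, by
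\begin{equation}\label{defQ}
\E g(Q):=\frac1{\mathcal E}\sum_i\nu_i\int_0^\infty z_i(s)\,ds,\qquad\E g(Q_s):=\frac d{\mathcal E}\sum_i\nu_i\sum_{k\in\Z}z_i(s-\zeta_i+kd).
\end{equation}
The proof below shows that these are probability distributions.

\begin{theorem}\label{thm:unif}
If the chain is not lattice, then
\[
\frac{W_n-m(T)n}{\sqrt n}\dto H(T)-Q\,B(T),
\]
where $T$, $B$ and $Q$ are independent and $H$ is given by \eqref{defH}. Moreover,
\[
\lim_{y\to\infty}y\,\Prob(|Q|>y)=\frac1{\mathcal E}\sum_i\nu_i\Delta_i^* .
\]
If the chain is lattice, the convergence holds along every sequence with $\frac12\log n\to s$ modulo $d$. In this case $T$ and $B$ are independent and, given $(T,B)$, the slope has the law of $Q_{s+\zeta(T)-\log|B(T)|}$.
\end{theorem}

For a linear chain the slope is the constant $\gamma$. For a rough non-lattice chain the limit law has no finite mean. For $b=2$ the tail constant is $2|p_{00}-p_{10}|/\mathcal E$, by \eqref{binary}.

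\begin{proof}
Let $g$ be bounded and continuous. For $s>0$ let $A_i(s)$ be the integral defining $z_i(s)$, taken over all of $[0,1-\eta)$. Let $(\Xi_k)$ be the chain started in $\Xi_0=i$, and $S_k:=-\sum_{j=1}^k\log p_{\Xi_{j-1}\Xi_j}$. Sort the points $x$ by the longest word whose interval contains both $x$ and $x+\eta$. The rescaling \eqref{self} preserves difference quotients, so
\[
A_i(s)=\E\sum_{k\ge0}z_{\Xi_k}(s-S_k).
\]
Each $z_j$ vanishes on $(-\infty,0]$, is $O(e^{-s})$, and is continuous because $m_j$ is continuous almost everywhere. Hence it is directly Riemann integrable. The values of $S_k$ at the visits to $j$ form a delayed renewal process with mean spacing $\mathcal E/\nu_j$. If the chain is not lattice, neither is this process. Otherwise it has span $d$ and lives on $\zeta_j-\zeta_i+d\Z$. The key renewal theorem \cite[XI.1]{Fel}, applied for each $j$, gives as $s\to\infty$
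\[
A_i(s)=\E g(Q)+o(1),\qquad\text{respectively}\qquad A_i(s)=\E g(Q_{s+\zeta_i})+o(1).
\]
The choice $g\equiv1$ shows that the measures in \eqref{defQ} have mass $1$.

For $\eta\ne0$ let $\nabla_\eta(t):=(m(t+\eta)-m(t))/\eta$. If $w$ ends with $i$, then by \eqref{self}, as $\eta\to0$,
\[
\int_{I_w}g(\nabla_\eta(t))\,dt=\lambda_wA_i\bigl(\log(\lambda_w/|\eta|)\bigr)+O(|\eta|).
\]
In the non-lattice case it follows that, for each $v\ne0$,
\begin{equation}\label{slope}
(T,\nabla_{vh_n}(T))\dto(T,Q),
\end{equation}
with $Q$ independent of $T$. In the lattice case $\log\lambda_w+\zeta_i\equiv\zeta(t)$ modulo $d$ for $t\in I_w$, and $\E g(Q_s)$ is continuous and $d$-periodic in $s$. So \eqref{slope} holds along the stated sequences, with $Q$ distributed as $Q_{s+\zeta(T)-\log|v|}$ given $T$.

If $t$ is not an endpoint of a fundamental interval, then $H(t-)=H(t)$, so the constants of Lemma \ref{lem:approx} have values $\kappa(t),\tau(t)$ that do not depend on the sign. They are continuous at such $t$, since $H$ is continuous in $L^2(\Prob)$ there. Let $\varphi$ be bounded and Lipschitz, $Z$ standard normal, and $p_t$ the density of $B(t)$. By Lemma \ref{lem:approx} and dominated convergence,
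\[
\E\varphi(X_n(T))=\int_\R\E\,\Psi_v\bigl(T,\nabla_{vh_n}(T)\bigr)\,dv+o(1),\qquad\Psi_v(t,y):=p_t(v)\,\E\varphi\bigl(\kappa(t)v+\tau(t)Z+vy\bigr).
\]
For $v\ne0$ the function $\Psi_v$ is bounded, and continuous except at countably many values of $t$. So \eqref{slope} gives the limit of the integrand. The integrand is dominated by the integrable function $\|\varphi\|_\infty\int_0^1p_t(v)\,dt$. Hence $\E\varphi(X_n(T))\to\E\varphi(H(T)-QB(T))$.

For the tail, take $g=\ind_{\{|\cdot|>y\}}$ in \eqref{defQ}, with $y$ large. For $\eta\ge q$ the difference quotients are bounded and do not contribute. For $\eta<q$, the set $C_i(\eta)$ is the disjoint union of the intervals $[a-\eta,a)$ over the cut points $a$ of $m_i$. On such an interval the quotient is $(m_i(a)-m_i(a-))/\eta+O(1)$, by the proof of Lemma \ref{lem:geo}(b). The interval has length $\eta$, and $|ds|=d\eta/\eta$. So $a$ contributes $|m_i(a)-m_i(a-)|/(y+O(1))$ to $\int z_i$. Summing over $a$ and $i$ gives the limit.
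\end{proof}

\noindent
{\bf A remark on the role of the jumps:} The proofs have a common picture. A jump of $m$ at $a$ produces a spike of $X_n$ between $a$ and $F_n(a)$, of height about $\sqrt n\,|\Delta(a)|$ and width $|B_n(a)|/\sqrt n$. A H\"older test function registers only the signed area of the spike, which is asymptotically Gaussian. A fixed quantile meets the spikes of different jumps as $n$ grows, and its law never settles. A uniform quantile averages over these encounters, which leads to the heavy tail of $Q$. Section \ref{sec:general} covers reducible chains as well, but we have not classified their limit laws at fixed quantiles.

\end{document}
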